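\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\Sc}{\mathbb S}
\newcommand{\I}{\mathbb I}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\cl}{cl}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title[]{A short proof of ideal magnetic reconnection in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of the theorems of Constantin and Hu on reconnection without resistivity in 2D inertial magnetohydrodynamics. In the right-handed system, one pointwise inequality confines the two active scalars to a shrinking disk until they merge. This covers smooth solutions and patches at once, with explicit bounds for the length scale and the time of merger. In the left-handed system, merger of patches follows from the estimate that gives uniqueness.
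\end{abstract}
\maketitle

\section{Introduction}
In ideal magnetohydrodynamics the magnetic lines are frozen in the fluid, and a smooth evolution cannot reconnect them. The inertia of the electrons removes this constraint without introducing dissipation. A planar model of the effect \cite{cafaro} is
\begin{equation}\label{model}
\pa_tF+\{\psi,F\}+\{\phi,\omega\}=0,\qquad
\pa_t\omega+\{\psi,\omega\}+\{\phi,F\}=0,
\end{equation}
where $\{f,g\}=\na^\perp f\cdot\na g$ and $\na^\perp=(-\pa_2,\pa_1)$. The vorticity is $\omega=\Delta\psi$, the magnetic field is $\na^\perp\phi$, and the canonical momentum is $F=\phi-\Delta\phi$. Constantin and Hu \cite{ch} call this system right-handed, and they call left-handed the variant with $F=\Delta\phi-\phi$. In terms of $\sigma_\pm=F\pm\omega$, both take the form
\begin{equation}\label{active}
\pa_t\sigma_\pm+v_\pm\cdot\na\sigma_\pm=0,\qquad \sigma_\pm(\cdot,0)=\tau_\pm,
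\end{equation}
with $v_\pm=\na^\perp(\psi\pm\phi)$. Set
\[
\U=\na^\perp\Delta^{-1},\qquad \Sc=(\I-\Delta)^{-1}\U=\U+\na^\perp(\I-\Delta)^{-1}.
\]
Then, with $F=\frac12(\sigma_++\sigma_-)$, the two equations of state read
\begin{align}
v_\pm&=\mp\U\sigma_\mp\pm\Sc F &&\text{(right-handed)},\label{right}\\
v_\pm&=\pm\U\sigma_\pm\mp\Sc F &&\text{(left-handed)}.\label{left}
\end{align}
These are the screened systems. Dropping $\Sc F$ gives the unscreened ones.

The main result of \cite{ch} is that initially separated scalars $\sigma_+$ and $\sigma_-$ can merge in finite time, and that the level sets of $F$ then change topology. This is the meaning of reconnection there and here. The result has two parts. For the right-handed system it concerns smooth symmetric data of small scale \cite[Theorem 6, Corollary 2]{ch}. The proof derives identities for two moments over a quadrant, localizes the mass to make them coercive, carries them over to the screened system by a bootstrap, and ends with a connectedness argument. For the left-handed system it concerns a small ellipse and a small disk \cite[Theorem 4]{ch}, and the proof goes through H\"older estimates for perturbed contour equations. The sequel \cite{bcgh} establishes the limit of zero resistivity in Yudovich class and the global regularity of left-handed patch boundaries, and it investigates merger numerically.

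In this paper we prove both parts by simpler means. For the right-handed system we follow the particle farthest from the origin. Suppose that merger has not occurred, that $|\sigma_+|\le1$ has mass $m$ in the first quadrant, and that the farthest particle is at distance $r$. Two lines of algebra and an area count show that its radial velocity is at most
\[
-\frac{m^3}{256\pi r^5}+\frac m2,
\]
where the second term accounts for the screening. At small scales the first term dominates. The support would therefore shrink to a point in finite time, and this is impossible for an incompressible flow. That is the whole proof of Theorem \ref{thm:right}. It needs neither smoothness nor connectedness of the data, so it also proves merger for four small symmetric disks, a configuration computed in \cite{bcgh}. For the left-handed system we observe that merger only requires the particle paths to be uniformly close to those of the unscreened flow, and the uniqueness argument already gives this (Theorem \ref{thm:left}). The final time in \cite[Theorem 4]{ch} has to be corrected by a factor of two; see Remark \ref{rem:time}.

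Both configurations come from \cite{ch}. So does the idea of treating $\Sc F$ as an error at small scales by means of the boundedness of its kernel, and Section 6 of that paper compares screened and unscreened paths for smooth data. Estimating the radial velocity of the outermost particle is the method used in \cite{marchioro,isg} to bound the growth of Euler vortices, and a moving barrier was used in \cite{kryz} to force a singularity for modified SQG patches. The Lagrangian approach to Yudovich solutions is that of \cite{mp}. The new ingredient is the inward velocity bound of Lemma \ref{lem:inward}. No result of \cite{ch} or \cite{bcgh} is used in the proofs.

The paper is arranged as follows. Section \ref{sec:exist} recalls, with proof, the classical construction of solutions. Section \ref{sec:left} treats the left-handed patches. Section \ref{sec:right} treats the right-handed system, and it can be read directly after Section \ref{sec:exist}.

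\section{Global existence, uniqueness and stability}\label{sec:exist}
The change of variables $x\mapsto x/R$ preserves the form of both systems, except that $\Sc$ becomes
\[
\Sc_R=R^2(R^2-\Delta)^{-1}\U=\U+\na^\perp(R^2-\Delta)^{-1}.
\]
The symbol of $\Sc_R$ has modulus $R^2|\xi|^{-1}(R^2+|\xi|^2)^{-1}$, whose integral over $\R^2$ is $\pi^2R$. By Fourier inversion,
\begin{equation}\label{Sbound}
\|\Sc_Rf\|_{L^\infty}\le\frac R4\|f\|_{L^1}.
\end{equation}
The kernels of $\U$ and $\Sc_R$ are $\frac1{2\pi}\na^\perp\log|x|$ and $\frac1{2\pi}\na^\perp\big(\log|x|+K_0(R|x|)\big)$, with $K_0$ the modified Bessel function. Each is a divergence-free field $K$ with
\begin{equation}\label{kernel}
|K(x)|\le C|x|^{-1},\qquad |\na K(x)|\le C|x|^{-2}.
\end{equation}
Let $\mu(s)=s(1+\log_+\frac1s)$. This function is increasing, and $\int_0^1ds/\mu(s)=\infty$.

\begin{lemma}\label{lem:kernel}
Let $K$ satisfy \eqref{kernel}, and let $X,Y$ be area-preserving maps of $\R^2$. If $\|X-Y\|_{L^\infty}\le\delta$ and $|x-y|\le\delta$, then
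\[
\int_{\R^2}\big|K(x-X(a))-K(y-Y(a))\big|\,|f(a)|\,da\le C\|f\|_{L^1\cap L^\infty}\,\mu(\delta).
\]
\end{lemma}
\begin{proof}
The two arguments of $K$ differ by at most $2\delta$. Where $|x-X(a)|\le4\delta$, both have length at most $6\delta$, and each term contributes at most $C\delta\|f\|_{L^\infty}$. Elsewhere the integrand is at most $C\delta|f(a)|\,|x-X(a)|^{-2}$. Its integral is at most $C\delta\log_+(1/\delta)\|f\|_{L^\infty}$ over $4\delta<|x-X(a)|\le1$, and at most $C\delta\|f\|_{L^1}$ over the rest.
\end{proof}

We consider \eqref{active} with
\begin{equation}\label{general}
v_\pm=\V_\pm(\sigma)+w_\pm,
\end{equation}
where $\V_\pm(\sigma)$ is a fixed linear combination of $\U\sigma_+$, $\U\sigma_-$, $\Sc_R\sigma_+$ and $\Sc_R\sigma_-$. The drifts $w_\pm(x,t)$ are given bounded, continuous, divergence-free fields which are log-Lipschitz, that is, they have modulus of continuity $C\mu$ in $x$. By a solution we mean a pair of area-preserving flows $X=(X_+,X_-)$ such that
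\[
\pa_tX_\pm(a,t)=v_\pm(X_\pm(a,t),t),\qquad X_\pm(a,0)=a,\qquad \sigma_\pm=\tau_\pm\circ X_\pm^{-1}.
\]
Weak solutions of \eqref{right} and \eqref{left} in Yudovich class are of this form. Indeed, their velocities are bounded, divergence-free and in $L^\infty_tW^{1,p}_{loc}$, and for such a velocity the linear transport equation has only one bounded weak solution \cite{dl}.

\begin{prop}\label{prop:exist}
For $\tau_\pm\in L^1\cap L^\infty$, the system \eqref{active}, \eqref{general} has a unique global solution $X$. If $w=0$ and $\tau_\pm\in C_c^\infty$, the solution is smooth. If $Y$ is the solution with the same data and no drift, then
\begin{equation}\label{stability}
\sup_{0\le t\le T}\|X(t)-Y(t)\|_{L^\infty}\le e\,\big(T\|w\|_{L^\infty}\big)^{\exp(-CT)}
\end{equation}
whenever the right side is at most $1$. Here $C$ depends only on $\V$ and $\|\tau\|_{L^1\cap L^\infty}$.
\end{prop}
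\begin{proof}
Given a pair $X$ of area-preserving maps, uniformly Lipschitz in time, let $v[X]$ be the velocity \eqref{general} that they generate. It is the sum of $w$ and of terms $\int K(x-X_\pm(a,t))\tau_\pm(a)\,da$. It is divergence-free and bounded independently of $X$, and by Lemma \ref{lem:kernel} it is continuous and log-Lipschitz. Hence it has a flow of area-preserving homeomorphisms.

Let $X^0$ be the identity and let $X^{n+1}$ be the flow of $v[X^n]$. By Lemma \ref{lem:kernel}, the quantities $d_N(t)=\sup_{n,k\ge N}\|X^n(t)-X^k(t)\|_{L^\infty}\le Ct$ satisfy
\[
d_{N+1}(t)\le C\int_0^t\mu(d_N(s))\,ds.
\]
Their decreasing limit obeys $d(t)\le C\int_0^t\mu(d(s))\,ds$, so it vanishes by Osgood's lemma. Thus $X^n$ converges to an area-preserving $X$ which is the flow of $v[X]$. The distance between two solutions obeys the same inequality as $d$, which gives uniqueness. Likewise $\delta(t)=\|X(t)-Y(t)\|_{L^\infty}$ obeys
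\[
\delta(t)\le T\|w\|_{L^\infty}+C\int_0^t\mu(\delta(s))\,ds,
\]
and comparison with $y'=C\mu(y)$ gives \eqref{stability}.

Finally, let $w=0$ and $\tau_\pm\in C_c^\infty$. On a bounded time interval, a log-Lipschitz flow and its inverse are H\"older continuous, so $\sigma_\pm\in C^\beta_c$ for some $\beta>0$. By Schauder estimates $v_\pm\in C^{1,\beta}$. Then the flows, their inverses and $\sigma_\pm$ are $C^{1,\beta}$, and we iterate.
\end{proof}

\section{Merger of left-handed patches}\label{sec:left}
For $R>0$ and $\frac R4<d<\frac{3R}4$ we take $\tau_\pm=\mathbf 1_{\Omega_0^\pm}$, where
\begin{equation}\label{patches}
\Omega_0^+=\Big\{\frac{(x_1-2R-d)^2}{R^2}+\frac{x_2^2}{4R^2}<1\Big\},\qquad \Omega_0^-=\{|x|<R\}.
\end{equation}
The solution of \eqref{active}, \eqref{left} is $\sigma_\pm=\mathbf 1_{\Omega_t^\pm}$ with $\Omega_t^\pm=X_\pm(\Omega_0^\pm,t)$. In the proofs we use the variable $x/R$. The patches then have unit size, the gap between them is $\kappa=d/R\in(\frac14,\frac34)$, and
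\begin{equation}\label{eulerdrift}
v_\pm=\pm\U\sigma_\pm+w_\pm,\qquad w_\pm=\mp\Sc_RF,\qquad \|w_\pm\|_{L^\infty}\le CR,
\end{equation}
by \eqref{Sbound}. By Lemma \ref{lem:kernel}, $w_\pm$ are admissible drifts in Proposition \ref{prop:exist}.

\subsection{The unscreened motion}
Without the drift, \eqref{eulerdrift} describes two independent Euler patches. The unit disk $E^-_t$ does not move. An elliptical patch of unit vorticity with semi-axes $a,b$ rotates about its center with angular velocity $ab/(a+b)^2$, and the velocity inside it is affine (Kirchhoff, see \cite[Art.~159]{lamb}). Our ellipse $E_t^+$ thus has angular velocity $\frac29$, and it completes half a turn at time
\[
P=\frac{9\pi}2.
\]
At $t=0$ and $t=P$ it lies in $\{x_1>1+\kappa\}$, so its distance from $E_t^-$ exceeds $\frac14$. At $t=P/2$ its long axis is horizontal and its left tip is $(\kappa,0)$. At that time both patches contain the open disk with center $(\frac78,0)$ and radius $\frac18$.

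\subsection{Merger in the screened system}
\begin{thm}\label{thm:left}
There is $R_0>0$ such that, for $0<R\le R_0$ and $\frac R4<d<\frac{3R}4$, the solution of the screened left-handed system with data \eqref{patches} has the following property. There are times
\[
0<T_1<T_2<\frac{9\pi}4<T_3<T_4<\frac{9\pi}2
\]
such that the set $\{F(\cdot,t)=1\}=\Omega_t^+\cap\Omega_t^-$ is nonempty for $t\in(T_2,T_3)$ and empty for $t\in[0,T_1)\cup(T_4,\frac{9\pi}2]$.
\end{thm}
\begin{proof}
By \eqref{stability} and \eqref{eulerdrift}, for $t\in[0,P]$ the patch $\Omega_t^\pm$ lies in the $\delta$-neighborhood of $E_t^\pm$, where $\delta\to0$ as $R\to0$, uniformly in $\kappa$. If $\delta<\frac18$, the closures of the two patches are disjoint at $t=0$ and $t=P$. Since $\Omega_t^\pm$ and $E_t^\pm$ have equal areas, $|E_t^\pm\setminus\Omega_t^\pm|=|\Omega_t^\pm\setminus E_t^\pm|\le C\delta$. For small $R$ it follows that
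\[
|\Omega_{P/2}^+\cap\Omega_{P/2}^-|\ge\frac{\pi}{64}-2C\delta>0.
\]
The flows are continuous, so separation of the closures and overlap of the open patches both persist for nearby times.
\end{proof}

\begin{rem}\label{rem:time}
Theorem 4 of \cite{ch} is printed with final time $\frac{9\pi}4$, and with $\frac49$ as the angular velocity of the ellipse. The parametrization used there is a constant multiple of $3e^{-4it/9}e^{i\alpha}+e^{-i\alpha}$, up to translation. After the shift $\alpha\mapsto\alpha+\frac{2t}9$ this becomes $e^{-2it/9}(3e^{i\alpha}+e^{-i\alpha})$, so the angular speed is $\frac29$. Theorem \ref{thm:left} shows that the patches overlap at $t=\frac{9\pi}4$. The final time must therefore be read as $\frac{9\pi}2$.
\end{rem}

\subsection{Regularity of the boundaries}
The patches in \cite[Theorem 4]{ch} are also of class $C^{1,\gamma}$. This played no role above, and we recover it from the local theory of Euler patches. Fix $\gamma\in(0,1)$. Let $\mathcal O\subset C^{1,\gamma}(\mathbb T;\R^2)$ be the open set of curves with $|z(\alpha)-z(\beta)|\ge c|e^{i\alpha}-e^{i\beta}|$ for some $c>0$. The classical fact we use \cite[Section 8.3]{mb} is that
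\[
\mathcal N(z)(\alpha)=-\frac1{2\pi}\int_0^{2\pi}\log|z(\alpha)-z(\beta)|\,z'(\beta)\,d\beta
\]
defines a locally Lipschitz map $\mathcal O\to C^{1,\gamma}$. If $z$ is the positively oriented boundary of $\Omega$, then $\mathcal N(z)=(\U\mathbf 1_\Omega)\circ z$.

\begin{prop}\label{prop:reg}
If $R_0=R_0(\gamma)$ is small enough, the patches of Theorem \ref{thm:left} have $C^{1,\gamma}$ boundaries for $0\le t\le\frac{9\pi}2$.
\end{prop}
\begin{proof}
Let $\gamma<\gamma'<1$ and $R\le1$. The field $\Sc_RF$ is the convolution of $\U F$ with a probability density, so both fields are bounded in $C^{\gamma'}$ independently of $R$. Moreover $\Delta\Sc_RF=R^2(\Sc_RF-\U F)$. Schauder estimates and \eqref{eulerdrift} give $\|w_\pm\|_{C^{2,\gamma'}}\le CR$. By Lemma \ref{lem:kernel}, $w_\pm$ is continuous in time with values in $L^\infty$, hence in $C^{2,\gamma}$ by interpolation. Consequently, on bounded subsets of $C^{1,\gamma}$, the map $z\mapsto w_\pm(z,t)$ is Lipschitz, continuous in $t$, and of size $O(R)$.

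Regarding $w_\pm$ as given, consider the ordinary differential equations
\[
\pa_tz_\pm=\pm\mathcal N(z_\pm)+w_\pm(z_\pm,t)
\]
in $C^{1,\gamma}$, starting from the standard parametrizations of $\pa E_0^\pm$. Without the drift the solutions are affine images of the circle. For $t\in[0,P]$ and $\kappa\in[\frac14,\frac34]$ they form a compact subset of $\mathcal O$, near which $\mathcal N$ is Lipschitz. By Picard's theorem and Gr\"onwall's inequality, for small $R$ the solutions $z_\pm$ exist on $[0,P]$ and stay within $CR$ of this set. The domains that they enclose solve the system with velocities $\pm\U\sigma_\pm+w_\pm$. By the uniqueness in Proposition \ref{prop:exist}, these domains are $\Omega_t^\pm$.
\end{proof}

\section{Reconnection in the right-handed system}\label{sec:right}
\subsection{The symmetric configuration}
Write $Q=(0,\infty)^2$ and $\bar x=(x_1,-x_2)$, and let $\cl$ denote closure. We consider data such that
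\begin{equation}\label{data}
\tau_+\text{ is odd in }x_1,\qquad \tau_-(x)=\tau_+(\bar x),\qquad \tau_+=-\rho_0\ \text{ on }\{x_1>0\}.
\end{equation}
Here $0\le\rho_0\le1$ is measurable, and $D=\{\rho_0>0\}$ is a nonempty open subset of $Q$ with
\begin{equation}\label{Lm}
\cl D\subset\{x_2>0,\ |x|<L\}.
\end{equation}
We put $m=\int_Q\rho_0\,dx$. The supports of $\tau_+$ and $\tau_-$ are disjoint. This class contains the smooth data of \cite[Theorems 5 and 6]{ch}, as well as patches.

If $M$ is the reflection across either axis, then $\U(f\circ M)=-M(\U f)\circ M$, and the same holds for $\Sc$. The right-handed system, screened or not, is therefore invariant under $\sigma_\pm\mapsto-\sigma_\pm\circ M$ and under $\sigma_\pm\mapsto\sigma_\mp\circ M$. By uniqueness, the flows commute with the reflection across the $x_2$ axis, and $X_-(\bar a,t)$ is the reflection of $X_+(a,t)$ across the $x_1$ axis. In particular, the $x_2$ axis and the half planes on its two sides are invariant, and
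\begin{equation}\label{sym}
\sigma_\pm\text{ are odd in }x_1,\qquad \sigma_-(x,t)=\sigma_+(\bar x,t).
\end{equation}
Let $D_t^+=X_+(D,t)$, and let $D_t^-$ be its reflection across the $x_1$ axis. In $\{x_1>0\}$, the scalar $\sigma_\pm$ is negative on the open set $D_t^\pm$ and zero elsewhere.

\subsection{The unscreened velocity}
As long as $D_t^+\subset Q$, the function $\rho=-\sigma_+|_Q$ determines the solution. For $y\in Q$, the scalar $\sigma_-$ equals $-\rho(y)$ at $\bar y$ and $\rho(y)$ at $-y$, and it vanishes in the upper half plane. Thus $v_+=u+\Sc F$, where
\begin{equation}\label{u}
u(x)=-\U\sigma_-(x)=\frac1{2\pi}\int_Q\left[\frac{(x-\bar y)^\perp}{|x-\bar y|^2}-\frac{(x+y)^\perp}{|x+y|^2}\right]\rho(y)\,dy
\end{equation}
and $x^\perp=(-x_2,x_1)$. This field points inward on any quarter circle that encloses $\rho$.

\begin{lemma}\label{lem:inward}
Let $0\le\rho\le1$ have integral $m$ and vanish outside $Q\cap\{|y|\le r\}$. Then
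\[
\frac x{|x|}\cdot u(x)\le-\frac{m^3}{256\pi r^5}\qquad\text{for all }x\in\cl Q\text{ with }|x|=r.
\]
\end{lemma}
\begin{proof}
For $y\in Q$ with $|y|\le r$, put $A=|x-\bar y|^2$ and $B=|x+y|^2$. Then
\[
B-A=4x_1y_1,\qquad A+B\ge4x_2y_2,\qquad 0<A\le B\le4r^2.
\]
The scalar product of $-x$ with the bracket in \eqref{u} is
\[
\frac{x_2y_1+x_1y_2}{A}+\frac{x_2y_1-x_1y_2}{B}
=\frac{x_1y_2(B-A)+x_2y_1(A+B)}{AB}
\ge\frac{4|x|^2y_1y_2}{AB}\ge\frac{y_1y_2}{4r^2}.
\]
Each of the strips $\{y_1<\frac m{4r}\}$ and $\{y_2<\frac m{4r}\}$ carries mass at most $\frac m4$. Hence $y_1y_2\ge(\frac m{4r})^2$ on a set of mass at least $\frac m2$, and
\[
-x\cdot u(x)\ge\frac1{2\pi}\cdot\frac1{4r^2}\cdot\Big(\frac m{4r}\Big)^2\cdot\frac m2=\frac{m^3}{256\pi r^4}.\qedhere
\]
\end{proof}

\subsection{Merger in the screened system}
\begin{thm}\label{thm:right}
Let $\sigma_\pm$ solve the screened right-handed system with data \eqref{data}, \eqref{Lm}, and assume that
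\begin{equation}\label{small}
256\pi L^5\le m^2.
\end{equation}
Then there is a time $0<T\le512\pi L^6/m^3$ at which $D_T^+$ and $D_T^-$ have a common point on the $x_1$ axis. In particular,
\[
\supp\tau_+\cap\supp\tau_-=\emptyset,\qquad \Int\supp\sigma_+(\cdot,T)\cap\Int\supp\sigma_-(\cdot,T)\ne\emptyset.
\]
For arbitrary data \eqref{data}, \eqref{Lm}, the conclusion holds for the rescaled data $\tau_\pm(x/R)$ whenever $R\le m^2/(256\pi L^5)$, with the same bound on $T$. For the unscreened system it holds without \eqref{small}.
\end{thm}
\begin{proof}
Let $c=m^3/(512\pi L^5)$. Since $\|F\|_{L^1}\le2m$, the bounds \eqref{Sbound} and \eqref{small} give
\begin{equation}\label{error}
|\Sc F|\le\frac m2\le c.
\end{equation}
Suppose that $D_t^+$ avoids the $x_1$ axis for $0\le t\le L/c$. Then $D_t^+\subset Q$ for these times, and $\rho(\cdot,t)$ has mass $m$. The function
\[
r(t)=\max_{a\in\cl D}|X_+(a,t)|
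\]
is continuous and positive, and $r(0)<L$. So there is a first time $t_0\in(0,L/c)$ at which $r(t_0)=L-ct_0$. Choose $a\in\cl D$ attaining the maximum at $t_0$. Because $|X_+(a,t)|<L-ct$ for $t<t_0$, the radial velocity of this particle at $t_0$ is at least $-c$. By Lemma \ref{lem:inward} and \eqref{error}, it is at most
\[
-\frac{m^3}{256\pi r(t_0)^5}+c<-2c+c=-c,
\]
a contradiction. Therefore $D_T^+$ contains a point of the $x_1$ axis for some $T\le L/c$. This point is its own reflection, so it also belongs to $D_T^-$.

Rescaling replaces $(L,m)$ by $(RL,R^2m)$. This leaves $L^6/m^3$ unchanged and turns \eqref{small} into the stated condition on $R$. In the unscreened system the term \eqref{error} is absent.
\end{proof}

The change of topology of $F$ can be read off from its restriction to the $x_1$ axis.

\begin{cor}\label{cor:topo}
In Theorem \ref{thm:right}, assume in addition that $\rho_0$ is smooth, that $D$ is connected with $\cl D\subset Q$, and that every number in $(0,1)$ is a regular value of $\rho_0$. Then there is a time $T'\in(0,T]$ such that:
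\begin{enumerate}
\item $\Int\supp F(\cdot,0)$ has four connected components, and $\Int\supp F(\cdot,T')$ has two;
\item some $\alpha$ with $0<|\alpha|<\frac12$ is a regular value of $F(\cdot,0)$ and a critical value of $F(\cdot,T')$.
\end{enumerate}
\end{cor}
\begin{proof}
The function $h(t)=\max_{x_1\ge0}|\sigma_+(x_1,0,t)|$ is continuous, and $h(0)=0<h(T)$. Choose $T'\in(0,T]$ with $0<h(T')<\frac12$.

In $\{x_1>0\}$ both scalars are nonpositive, so there $\{F\ne0\}=D_t^+\cup D_t^-$. The sets $D_t^\pm$ are connected, and their closures do not meet the $x_2$ axis. Their closures are disjoint at $t=0$, while the sets themselves intersect at $t=T'$ because $h(T')>0$. Since $F$ is odd in $x_1$, and $\Int\supp F$ lies between $\{F\ne0\}$ and its closure, (1) follows.

By \eqref{sym}, $F=\sigma_+$ and $\pa_2F=0$ on the $x_1$ axis. At a point where $h(T')$ is attained we also have $\pa_1F=0$. So $\alpha=-h(T')$ is a critical value of $F(\cdot,T')$. Near $\supp\tau_\pm$ we have $F(\cdot,0)=\frac12\tau_\pm$, and $2h(T')\in(0,1)$. Hence $\alpha$ is a regular value of $F(\cdot,0)$.
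\end{proof}

\begin{rem}
A radial bump of height one supported in $Q$, with nonvanishing gradient where $0<\rho_0<1$, satisfies these hypotheses once it is scaled down. Theorem \ref{thm:right} and Corollary \ref{cor:topo} thus contain Theorems 5 and 6 and Corollaries 1 and 2 of \cite{ch}. Those corollaries assert that one of three alternatives occurs. Statement (2) shows that the third can always be realized.
\end{rem}

\end{document}
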